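\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Smooth orbital varieties in exceptional types]{Which nilpotent orbits contain a smooth orbital variety?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fresse and Melnikov asked whether every Springer fiber has a smooth irreducible component, and whether every nilpotent orbit contains a smooth orbital variety. They proved that both answers are positive in classical types, and obtained partial results in exceptional types. We answer both questions for every nilpotent orbit of every simple Lie algebra. Exactly $16$ orbits have a Springer fiber all of whose components are singular. Exactly $17$ orbits contain no smooth orbital variety, the additional one being $A_2+A_1$ in $\mathrm{E}_8$. We also determine the $21$ orbits whose Springer fiber has no smooth component stable under the centralizer. Smooth components are constructed as fibrations over subvarieties of partial flag varieties. The obstructions come from equivariant localization and Springer representations.
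\end{abstract}

\maketitle

\section{Introduction}

\subsection{Springer fibers, orbital varieties, and three properties}

Let $G$ be a connected reductive group over an algebraically closed field of characteristic zero, with Lie algebra $\g$. Fix a Borel subgroup $B$, let $\fn$ be the nilradical of its Lie algebra, and put $\cB=G/B$. A nilpotent element $x\in\g$ has an orbit $\cO_x$, a centralizer $Z_G(x)$ with component group $A_x$, and a Springer fiber
\[\cB_x=\{gB\in\cB: g^{-1}\cdot x\in\fn\}.\]
An orbital variety of $\cO_x$ is an irreducible component $X$ of $\cO_x\cap\fn$. The set
\[K_X=\{gB\in\cB:g^{-1}\cdot x\in X\}\]
is the union of one $A_x$-orbit of components of $\cB_x$, every $A_x$-orbit arises in this way, and $X$ is smooth if and only if $K_X$ is smooth \cite[Proposition 1]{FM}. Consider the following properties of $\cO_x$.
\begin{itemize}
\item[(P1)] $\cB_x$ has a smooth irreducible component.
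\item[(P2)] $\cO_x$ contains a smooth orbital variety.
\item[(P3)] $\cB_x$ has a smooth, $Z_G(x)$-stable irreducible component.
\end{itemize}
We have (P3)$\Rightarrow$(P2)$\Rightarrow$(P1). The three properties depend only on the adjoint group, and they are equivalent when $A_x$ is trivial in that group. Each can be tested on the simple factors of $\g$.

\subsection{Known results}

The main theorem of Fresse and Melnikov \cite[Theorem 1]{FM} states that (P3) always holds in classical types. In exceptional types they obtained (P2) for the orbits induced from a Levi subalgebra of classical type or from a zero orbit, and for $\widetilde A_1$ in $\mathrm{G}_2$. They also proved Spaltenstein's assertion \cite[\S II.11.4]{Sp} that (P1) fails for $A_1$ in $\mathrm{G}_2$. Their results leave aside all nonzero rigid orbits in types $\mathrm{F}_4$, $\mathrm{E}_6$, $\mathrm{E}_7$, $\mathrm{E}_8$, and twelve induced orbits \cite[Proposition 2]{FM}. The Springer fibers and orbital varieties of minimal orbits have been studied in detail \cite{DG,BJ,Kim}. We include these orbits for completeness and claim no novelty for them.

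\subsection{Main result}

Orbits are denoted by their Bala--Carter labels.

\begin{theorem}\label{T1}
Let $\g$ be a simple Lie algebra.
\begin{itemize}
\item[\rm (a)] Property {\rm (P1)} fails exactly for the following $16$ orbits:
\[
\begin{array}{c|l}
\mathrm{G}_2 & A_1\\
\mathrm{F}_4 & A_1,\ \ \widetilde A_2+A_1\\
\mathrm{E}_6 & 2A_2+A_1\\
\mathrm{E}_7 & 4A_1,\ \ 2A_2+A_1,\ \ A_5+A_1\\
\mathrm{E}_8 & A_1,\ \ 4A_1,\ \ 2A_2+A_1,\ \ 2A_2+2A_1,\ \ D_4+A_1,\\
 & A_4+A_3,\ \ A_5+A_1,\ \ E_6(a_3)+A_1,\ \ E_6+A_1.
\end{array}
\]
\item[\rm (b)] Property {\rm (P2)} fails exactly for the orbits in {\rm (a)} and for $A_2+A_1$ in $\mathrm{E}_8$.
\item[\rm (c)] Property {\rm (P3)} fails exactly for the orbits in {\rm (b)}, for $A_4+A_1$ in $\mathrm{E}_7$, and for $D_4(a_1)+A_1$, $A_4+A_1$, $E_6(a_1)+A_1$ in $\mathrm{E}_8$.
\end{itemize}
\end{theorem}

In particular the two questions of \cite{FM}, which ask for (P1) and (P2), have different answers for exactly one orbit. The proof is completed in Section \ref{S7}. It uses published tables, but no new computer calculation.

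\subsection{Organization of the paper}

Section \ref{S2} collects the results that we quote. Section \ref{S3} constructs smooth components, by a fibration which extends the induction of orbital varieties of \cite[Proposition 5]{FM}.

Section \ref{S4} contains the tools for the negative statements. A smooth component of $\cB_x$ is Lagrangian in a resolved Slodowy slice. This controls both its fixed loci and their normal bundles, and localization then yields conditions on the Springer representation. The idea of detecting a singularity through a fixed locus with intersecting components occurs in \cite[\S6]{FM}. Torus fixed points of components were studied in type A in \cite{Fr}. For the relation between localization and Springer representations, see \cite{Carrell,KP}.

Section \ref{S5} shows that (P1) fails for the $16$ orbits. Section \ref{S6} shows that (P2) fails for $A_2+A_1$ in $\mathrm{E}_8$. Section \ref{S7} deals with (P3) and concludes.

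\section{Some preliminaries}\label{S2}

All the varieties in Theorem \ref{T1} are defined over $\overline{\mathbb Q}$, so we may work over $\C$. Exceptional simple groups are taken to be adjoint.

\subsection{Notation}

Let $T\subset B$ be a maximal torus, with Lie algebra $\ft$, Weyl group $W$, roots $\Phi\supset\Phi^+$, and root vectors $e_\alpha$. When $\Phi$ is irreducible, $\theta$ is its highest root. For a closed subsystem $\Sigma$, let $e_\Sigma$ be the sum of the root vectors over the simple roots of $\Sigma\cap\Phi^+$. Its $T$-orbit does not depend on the choice of root vectors.

A superscript $H$, as in $\cB_x^H$, refers to a reductive subgroup $H\supset T$, with Borel subgroup $B\cap H$ and Weyl group $W_H$. We write
\[d=\dim\cB_x=|\Phi^+|-\tfrac12\dim\cO_x.\]
Dimensions of orbits, component groups, and the Springer correspondence are taken from \cite[Chapter 13]{Carter}.

\subsection{Springer representations}

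We normalize the action of $W$ on $H^*(\cB_x)$ so that $H^0$ is trivial. The components of $\cB_x$ form a basis of $H_{2d}(\cB_x)$, and $E_x:=H_{2d}(\cB_x)^{A_x}$ is an irreducible $W$-module. It occurs exactly once in $H^*(\cB_x)$ \cite{BM}. If $x$ lies in the Lie algebra of a Levi subgroup $L\supset T$, then $H^*(\cB_x)\cong\mathrm{Ind}_{W_L}^WH^*(\cB_x^L)$ as ungraded modules \cite{L-ind}. Hence
\begin{equation}\label{mult}
\dim\Hom_{W_L}(E_x,H^*(\cB^L_x))=1.
\end{equation}

\subsection{Birational induction}\label{S2.3}

Let $Q=MU$ be a parabolic subgroup, with Lie algebra $\q=\mathfrak m\oplus\fu$. We denote the projection $\q\to\mathfrak m$ by a bar. Let $\cO$ be induced from a nilpotent orbit $\cO_M\subset\mathfrak m$ \cite{LS}, and let $x\in\cO\cap(\cO_M+\fu)$. The induction is \emph{birational} if $Z_G(x)\subset Q$. Birational induction is transitive. An orbit is \emph{birationally rigid} if it is not birationally induced from a proper Levi subgroup.

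By \cite[Proposition 3.1]{Fu} and \cite[\S4]{dGE}, the nonzero birationally rigid orbits of exceptional types are as follows:
\begin{equation}\label{rigid}
\begin{array}{c|l}
\mathrm{G}_2 & A_1,\ \widetilde A_1\\
\mathrm{F}_4 & A_1,\ \widetilde A_1,\ A_1+\widetilde A_1,\ A_2+\widetilde A_1,\ \widetilde A_2+A_1\\
\mathrm{E}_6 & A_1,\ 3A_1,\ 2A_2+A_1\\
\mathrm{E}_7 & A_1,\ 2A_1,\ (3A_1)',\ 4A_1,\ A_2+A_1,\ A_2+2A_1,\ 2A_2+A_1,\\
 & (A_3+A_1)',\ A_4+A_1\\
\mathrm{E}_8 & A_1,\ 2A_1,\ 3A_1,\ 4A_1,\ A_2+A_1,\ A_2+2A_1,\ A_2+3A_1,\\
 & 2A_2+A_1,\ A_3+A_1,\ 2A_2+2A_1,\ A_3+2A_1,\ D_4(a_1)+A_1,\\
 & A_3+A_2+A_1,\ 2A_3,\ A_4+A_1,\ A_4+2A_1,\ A_4+A_3,\\
 & A_5+A_1,\ D_5(a_1)+A_2.
\end{array}
\end{equation}
For these orbits $A_x$ is trivial, except for $\widetilde A_1$ in $\mathrm{F}_4$, for $A_2+A_1$ and $A_4+A_1$ in $\mathrm{E}_7$ and $\mathrm{E}_8$, and for $D_4(a_1)+A_1$ and $A_4+2A_1$ in $\mathrm{E}_8$.

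\section{Construction of smooth components}\label{S3}

\subsection{A fibration}

\begin{proposition}\label{P-fib}
Let $Q=MU\supset B$ be parabolic and let $\cO_M\subset\mathfrak m$ be a nilpotent orbit satisfying {\rm (P2)}. Let $Y\subset G/Q$ be a smooth irreducible closed subvariety. Assume that $g^{-1}\cdot x\in\cO_M+\fu$ for all $gQ\in Y$, and that
\begin{equation}\label{dim}
\dim Y+d_M=d,\qquad\mbox{where }d_M:=\dim Q/B-\tfrac12\dim\cO_M.
\end{equation}
Then $\cO_x$ satisfies {\rm (P1)}. If $Y$ is an orbit of a closed subgroup of $Z_G(x)$, then $\cO_x$ satisfies {\rm (P2)}.
\end{proposition}

\begin{proof}
Let $X_M$ be a smooth orbital variety of $\cO_M$, and set
\[K=\{gB: gQ\in Y,\ g^{-1}\cdot x\in X_M+\fu\}\subset\cB_x.\]
This set is closed, because $X_M$ is closed in $\cO_M$. Let $\widetilde Y$ be the preimage of $Y$ in $G$. The map $\widetilde Y\to\cO_M$, $g\mapsto\overline{g^{-1}\cdot x}$, is $Q$-equivariant with smooth source and homogeneous target, so it is smooth and surjective. Thus $K$ is smooth, of pure dimension $\dim Y+d_M=d$. It is therefore a disjoint union of smooth components of $\cB_x$.

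It follows that $K$ and its image $Y$ are $Z_G(x)^0$-stable. Under the last assumption, $Y$ is then a closed $Z_G(x)^0$-orbit, and $Z_G(x)\cdot Y$ is a finite disjoint union of translates of $Y$. The same construction over $Z_G(x)\cdot Y$ gives a smooth, $Z_G(x)$-stable union of components. This gives (P2).
\end{proof}

When $Y$ is a point, we recover the fact that induction preserves (P2) \cite[Proposition 5]{FM}. We also need the following variant.

\begin{lemma}\label{L-bir}
Birational induction preserves {\rm (P3)}.
\end{lemma}

\begin{proof}
In the notation of Section \ref{S2.3}, we have $\cB_x\cap Q/B\cong\cB^M_{\bar x}$, and this variety has dimension $d$ by \cite{LS}. The group $Z_G(x)\subset Q$ acts on it through $Z_M(\bar x)$.
\end{proof}

\subsection{Even gradings}

Let $(x,h,y)$ be an $\fsl_2$-triple, let $R$ be its centralizer in $G$, and let $\mathfrak r$ be the Lie algebra of $R$.

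\begin{proposition}\label{P-grad}
Let $\lambda\in\mathfrak r$ be semisimple. Assume that the eigenvalues of $\mathrm{ad}\,\lambda$ lie in $\{0,\pm1,\pm2\}$ and that those of $\mathrm{ad}(h+\lambda)$ are even. Then $\cO_x$ satisfies {\rm (P2)}. If $R\cdot\lambda=R^0\cdot\lambda$, then it satisfies {\rm (P3)}.
\end{proposition}

\begin{proof}
Grade $\g=\bigoplus_{i\in\mathbb Z}\g_i$ by $\frac12(h+\lambda)$, so that $x\in\g_1$. Let $Q$ be the parabolic subgroup with Lie algebra $\g_{\geq0}$. We may assume $B\subset Q$, and then $Q\cdot x\subset\fn$. The symplectic form on $\g/\g^x$ pairs the degrees $i$ and $-1-i$. Hence $\dim Q\cdot x=\frac12\dim\cO_x$.

On the Lie algebra of the unipotent radical of $Z_G(x)$, the eigenvalues of $h$ are at least $1$. Those of $h+\lambda$ are thus at least $-1$, and so nonnegative by parity. Hence this radical lies in $Q$. Moreover $Q\cap R^0$ is the parabolic subgroup of $R^0$ defined by $\lambda$. Therefore $Z_G(x)Q/Q$ is projective, and $X=Q\cdot x$ is closed in $\cO_x$. So $X$ is a smooth orbital variety, with $K_X=Z_G(x)Q/B$.

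If $R\cdot\lambda=R^0\cdot\lambda$, then $R=R^0Z_R(\lambda)$ with $Z_R(\lambda)\subset Q$, so $K_X$ is connected.
\end{proof}

In particular, every even orbit satisfies (P3): take $\lambda=0$. In cases (i)--(v) below, $\lambda$ is the coroot of a long root or the sum of the coroots of two orthogonal long roots. Its eigenvalues then lie in $\{0,\pm1,\pm2\}$.

\begin{itemize}
\item[(i)] Take four orthogonal roots in a subsystem $D_4$ of long roots. The sum of their coroots is twice a coroot. Let $x$ be the sum of two or three of the root vectors, and let $\lambda$ be the sum of the remaining coroots. This covers $\widetilde A_1$, $A_1+\widetilde A_1$ in $\mathrm{F}_4$; $3A_1$ in $\mathrm{E}_6$; $2A_1$, $(3A_1)'$ in $\mathrm{E}_7$; and $2A_1$, $3A_1$ in $\mathrm{E}_8$. Adding a regular nilpotent element of an orthogonal $A_2$ covers $A_2+2A_1$ and $A_2+3A_1$ in $\mathrm{E}_8$.

\item[(ii)] The orbit $A_2+3A_1$ of $\mathrm{E}_7$ is even. Omit one or two of the factors $A_1$, and let $\lambda$ be the sum of their coroots. This covers $A_2+2A_1$ and $A_2+A_1$ in $\mathrm{E}_7$.

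\item[(iii)] A regular nilpotent element of $D_3+D_2\subset D_5$ has semisimple element $2(2,1,0,1,0)$, which lies in twice the coroot lattice. Omit one factor $A_1$ of $D_2$, and let $\lambda$ be its coroot. This covers $(A_3+A_1)'$ in $\mathrm{E}_7$ and $A_3+A_1$ in $\mathrm{E}_8$.

\item[(iv)] The same choice in $D_5+A_2\subset\mathrm{E}_8$, with a regular nilpotent element of $A_2$ added, covers $A_3+A_2+A_1$.

\item[(v)] The orbit $A_4+2A_1$ of $\mathrm{E}_8$ has Jordan types $(5)$ and $(2,2,1)$ in $\fsl_5\oplus\fsl_5$. In the second factor $h=(1,-1,1,-1,0)$. Take $\lambda=(1,1,-1,-1,0)$, so that $h+\lambda$ is twice a coroot in that factor.

\item[(vi)] For $x=e_\theta$ in $\mathrm{E}_6$ or $\mathrm{E}_7$, take $\lambda=2\varpi-\theta^\vee$, where $\varpi$ is a minuscule fundamental coweight. On positive roots, both $2\varpi$ and $\theta^\vee$ take values in $\{0,1,2\}$.
\end{itemize}

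All these orbits satisfy (P3). Indeed, $A_x\neq1$ only for $\widetilde A_1$ in $\mathrm{F}_4$, $A_2+A_1$ in $\mathrm{E}_7$, and $A_4+2A_1$ in $\mathrm{E}_8$. In these cases $[\mathfrak r,\mathfrak r]$ is $\fsl_4$, $\fsl_4$, $\fsl_2$ respectively, and $\lambda$ is the semisimple element of an $\fsl_2$-triple in it. The conjugacy class of such an element is stable under all automorphisms of $\fsl_n$, so $R\cdot\lambda=R^0\cdot\lambda$.

\subsection{Five further orbits}\label{S3.3}

We apply Proposition \ref{P-fib}, using the subalgebra $\mathfrak{so}(V)$ of type $B_4$ in $\mathrm{F}_4$, or of type $D_8$ in $\mathrm{E}_8$.

An isotropic subspace $V'\subset V$ of dimension $2$ (resp.\ $4$) defines a parabolic subalgebra $\q$ of $\mathrm{F}_4$ (resp.\ $\mathrm{E}_8$), through the coweight $(1,1,0,0)$ (resp.\ $(1^4,0^4)$). It has the same stabilizer in $\mathrm{SO}(V)$ as $V'$, and its Levi factor has type $C_3$ (resp.\ $D_7$). If $x\in\mathfrak{so}(V)$ is nilpotent and preserves $V'$, then $\bar x$ is the pair of endomorphisms induced on $V'$ and $V'^\perp/V'$. This pair lies in the subalgebra $C_1+C_2$ of $C_3$ (resp.\ $D_3+D_4$ of $D_7$).

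Write $V$ as a sum of Jordan blocks. Let $N_k\subset\ker x$ be the span of the bottom vectors of the blocks of size $k$. It carries a nondegenerate form, symmetric for odd $k$ and alternating for even $k$. The connected isometry group of this form centralizes $x$. In cases (b)--(d), $J$ is the span of the two bottom vectors of the longest block. In each of the cases (a)--(d), $Y$ is formed by the indicated choices of $V'$, and is a closed orbit of one of these isometry groups.

\begin{itemize}
\item[(a)] $A_2+\widetilde A_1$ in $\mathrm{F}_4$ has Jordan type $(3^3)$. Take $V'=\ell^\perp\subset N_3$, where $\ell$ is an isotropic line of $N_3$. The induced types are $(1^2)$ and $(2^2,1)$, so $\cO_M$ is the minimal orbit of $C_3$. Equation \eqref{dim} reads $1+6=7$.

\item[(b)] $A_3+2A_1$ in $\mathrm{E}_8$ has type $(5,2^4,1^3)$. Take $V'=J\oplus\Lambda$, where $\Lambda$ is a Lagrangian plane of $N_2$. The induced types are $(2,1^2)$ and $(1^8)$, so $\cO_M$ is the minimal orbit of $D_7$. Equation \eqref{dim} reads $3+31=34$.

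\item[(c)] $D_4(a_1)+A_1$ in $\mathrm{E}_8$ has type $(5,3,2^2,1^4)$. Take $V'=J\oplus N_3\oplus\ell$, where $\ell$ is a line of $N_2$. The induced types are as in (b). Equation \eqref{dim} reads $1+31=32$.

\item[(d)] $D_5(a_1)+A_2$ in $\mathrm{E}_8$ has type $(7,3^3)$. Take $V'=J\oplus\ell^\perp$, with $\ell^\perp\subset N_3$ as in (a). The induced types are $(2,1^2)$ and $(3,2^2,1)$. The latter is invariant under triality, so $\cO_M$ is the orbit $(3,2^4,1^3)$ of $D_7$, of dimension $48$. Equation \eqref{dim} reads $1+18=19$.

\item[(e)] $2A_3$ in $\mathrm{E}_8$ contains one of the two classes of type $(4^4)$. Let $\lambda\in\mathfrak{sp}(N_4)$ have eigenvalues $1,1,-1,-1$. Then $\frac12(h+\lambda)=(2,2,1,1,1,1,0,0)$ defines a parabolic subalgebra $\q$ with $x\in\fu$. Its Levi factor has $46$ roots: $18$ in $D_8$ and $28$ outside. The orbit $Y$ of $\q$ under $\mathrm{Sp}(N_4)$ is the Lagrangian Grassmannian. With $\cO_M=0$, equation \eqref{dim} reads $3+23=26$.
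\end{itemize}

In each case $\cO_M$ satisfies (P2), by \cite[Theorem 1]{FM}. Hence so do these five orbits. Except in case (c) we have $A_x=1$, so (P3) holds too.

\subsection{A smooth component for $A_2+A_1$ in $\mathrm{E}_8$}\label{S3.4}

Consider $\fsl_3\oplus\fsl_2\oplus\fsl_6\subset\g$. Let $x$ be regular nilpotent in $\fsl_3\oplus\fsl_2$, and let $z_0$ be the highest root vector of $\fsl_3$. The module $\g$ has a summand $\C^3\otimes\C^2\otimes\C^6$. Let $N\cong\C^6$ be its space of highest weight vectors for $\fsl_3\oplus\fsl_2$, and put $Y=\mathbb P(\C z_0\oplus N)\cong\mathbb P^6$.

Let $Q$ be the stabilizer of $\C e_\theta$. Then $M$ has type $\mathrm{E}_7$, and $G/Q$ is the variety of lines in the minimal orbit. Fix a root vector $z_1\in N$. Every point of $Y$ is conjugate under $\mathrm{SL}_6$, which centralizes $x$, to a line $\C z\subset\C z_0+\C z_1$.

The algebra $\fsl_3\oplus\fsl_2$, together with $z_1$ and the opposite root vector, generates a subalgebra $\fsl_5$, in which $x$ has type $(3,2)$. There $z=v\otimes\phi$, where $v$ spans $\mathrm{Im}\,x^2$ and $\phi$ is a linear form vanishing on $\mathrm{Im}\,x$. Thus $z$ lies in the minimal orbit, and $Y\subset G/Q$.

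The image of $x$ in the Levi quotient of the stabilizer of $\C z$ is the endomorphism induced on $\ker\phi/\C v$. Now $x$ has type $(2,2)$ on $\C^5/\C v$, so it has type $(2,1)$ on any stable hyperplane of this space. Thus $\bar x$ lies in the minimal orbit of $\mathrm{E}_7$ at every point of $Y$. That orbit satisfies (P2) by (vi), and \eqref{dim} reads $6+46=52$. By Proposition \ref{P-fib}, $\cO_x$ satisfies (P1).

\section{Fixed points on smooth components}\label{S4}

In this section $G$ is any connected reductive group.

\subsection{Restriction to subgroups of maximal rank}

Let $D\subset T$ be a closed subgroup fixing $x$, and let $C$ be a smooth, $D$-stable component of $\cB_x$. Choose an $\fsl_2$-triple $(x,h,y)$ centralized by $D$. The preimage $\widetilde{\mathcal S}$ of the slice $x+\g^y$ in $T^*\cB$ is smooth and symplectic, and $\cB_x$ is Lagrangian in it \cite[\S2.1]{Gi}. The group $D$ preserves the symplectic form.

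In $D$-equivariant $K$-theory, the tangent bundle of $T^*\cB$ has class $[\g]-[\ft]$, and the normal bundle of $\widetilde{\mathcal S}$ has class $[\g]-[\g^y]$. Since $\g^y\cong\g^x$ as $D$-modules, we get
\begin{equation}\label{K}
[TC]+[T^*C]=[\g^x]-[\ft]\qquad\mbox{in }K^D(C).
\end{equation}

Put $H=Z_G(D)^0$. The fixed locus $\cB^D$ is a disjoint union of copies $HwB/B$ of the flag variety of $H$. Accordingly, the fixed locus of $D$ in $\cB_x$ is a disjoint union of copies of $\cB_x^H$.

\begin{lemma}\label{L-fix}
{\rm (a)} Every connected component of $C^D$ is a smooth irreducible component of one of these copies of $\cB_x^H$.

{\rm (b)} Let $X$ be a smooth orbital variety of a nilpotent orbit $\cO$. Let $H\supset T$ be the connected subgroup attached to a closed subsystem of $\Phi$, and let $\cO_H\subset\cO\cap\mathfrak h$ be an $H$-orbit. Then $X\cap\cO_H$ is a possibly empty disjoint union of smooth orbital varieties of $\cO_H$.
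\end{lemma}

\begin{proof}
Fixed loci of diagonalizable groups on smooth varieties are smooth \cite{Iv}.

(a) Take $D$-invariants in \eqref{K} at a point $p\in C^D$. This gives $2\dim_pC^D=\dim\mathfrak h^x-\dim\ft=2\dim\cB_x^H$.

(b) We have $H=Z_G(D)^0$, where $D$ is the common kernel of the roots of $H$. The orbit $\cO_H$ is open and closed in $\cO^D$, since $[\g,z]^D=[\mathfrak h,z]$ for $z\in\mathfrak h$. The variety $X$ is Lagrangian in $\cO$ \cite[\S3.3]{CG}. Taking $D$-invariants in tangent spaces shows that $X\cap\cO_H$ is smooth of pure dimension $\frac12\dim\cO_H$. It is closed in $\cO_H\cap\fn$, which has the same dimension.
\end{proof}

If $D$ is a torus, every component is $D$-stable and has a fixed point. Hence:
\begin{equation}\label{levi}
\mbox{if $x$ lies in a Levi subalgebra where (P1) fails, then (P1) fails in $\g$.}
\end{equation}

\begin{lemma}\label{L-min}
Let $\Psi'$ and $\Psi$ be orthogonal closed subsystems of long roots, with $\Psi$ irreducible. Let $X$ be a smooth orbital variety of the orbit which contains the elements $e_{\Psi'}+e_\beta$, $\beta\in\Psi$. For $\beta\in\Psi\cap\Phi^+$, put $\chi(\beta)=1$ if $e_{\Psi'}+e_\beta\in X$, and $\chi(\beta)=0$ otherwise. Then $\chi$ is zero or is given by a minuscule fundamental coweight of $\Psi$.
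\end{lemma}

\begin{proof}
Let $\beta,\beta',\beta+\beta'$ be positive roots of $\Psi$. They span a subsystem $A_2$. The minimal orbit of this $\fsl_3$ has two orbital varieties. Both contain $e_{\beta+\beta'}$, and each contains exactly one of $e_\beta,e_{\beta'}$. By Lemma \ref{L-fix}\,(b) for $\Psi'+A_2$, at most one of the two occurs in $X$. So $\chi(\beta+\beta')=\chi(\beta)+\chi(\beta')$. Thus $\chi$ extends to a linear form, with values in $\{0,1\}$ on the positive roots.
\end{proof}

\subsection{Localization}

Let $S\subset T$ be a torus fixing $x$. Choose $\nu\in\mathrm{Lie}\,S$ on which no root vanishes unless it is trivial on $S$. Equivariant Chern classes of line bundles give a map $\C[\ft]\to H_S^*(\cB)$, normalized so that $f$ restricts to $(wf)|_{\mathrm{Lie}\,S}$ at the point $wB$. For a component $C$ of $\cB_x$ and $f\in\C[\ft]$, the equivariant integral $\int_Cf$ is a polynomial on $\mathrm{Lie}\,S$. Set $I_C(f)=(\int_Cf)(\nu)$. This defines a linear map
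\[I:H_{2d}(\cB_x)\to\C[\ft]^*.\]

The map $I$ is $W$-equivariant. Indeed, $W$ acts on the Springer sheaf in the $G$-equivariant derived category. Hence it acts $H_S^*(\mathrm{pt})$-linearly on $H_S^*(\cB_x)$, compatibly with restriction from $\cB$ and with the Leray spectral sequence (see \cite{L-cusp,KP}). Integration over the components is the edge map $H_S^*(\cB_x)\to H^{2d}(\cB_x)\otimes H_S^{*-2d}(\mathrm{pt})$ of that spectral sequence.

\begin{proposition}\label{P-odd}
Let $s\in S$ have odd order, and put $H=Z_G(s)^0$. If $\cB_x$ has a smooth component, then $E_x|_{W_H}$ and the top homology $H_{\mathrm{top}}(\cB_x^H)$ have a common irreducible constituent.
\end{proposition}

\begin{proof}
Let $C$ be a smooth component and let $F$ be a connected component of $C^s$. Split the normal bundle of $F$ in $C$ into eigenbundles $N_\zeta$ for $s$. No eigenvalue is real, since $s$ has odd order. By \eqref{K},
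\[[N_\zeta]+[N_{\bar\zeta}^*]=[\g^x_\zeta]\qquad\mbox{in }K^S(F).\]
Take top Chern classes, and multiply over the $\zeta$ with positive imaginary part. We find that the equivariant Euler class of the normal bundle is $\pm\delta$, where $\delta$ is the product of the weights of $S$ on these spaces $\g^x_\zeta$. In particular it comes from $H_S^*(\mathrm{pt})$, and $\delta(\nu)\neq0$. The localization formula gives
\[I_C(f)=\sum_F\pm\,\delta(\nu)^{-1}\Big(\int_Ff\Big)(\nu).\]
By Lemma \ref{L-fix}\,(a), each $F$ is a component of a copy of $\cB_x^H$. So each term is a multiple of a $W$-translate of an element in the image of the map $I$ for the group $H$. Hence the $W$-module generated by $I_C$ is a subquotient of $\mathrm{Ind}_{W_H}^WH_{\mathrm{top}}(\cB_x^H)$.

On polynomials of degree $d$, the form $I_C$ is the pairing with the class of $C$ in $H_{2d}(\cB)$. This class is nonzero. The map $H_{2d}(\cB_x)\to H_{2d}(\cB)$ is $A_x$-invariant, so it factors through $E_x$. Thus the module generated by $I_C$ has $E_x$ as a quotient, and Frobenius reciprocity concludes the proof.
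\end{proof}

Now let $\Sigma$ be the root system of a Levi subgroup $L\supset T$, and let $x=e_\Sigma$. By \eqref{mult}, the $W_L$-invariants of $E_x$ form a line $\C v$.

\begin{proposition}\label{P-coef}
Let $X$ be a smooth orbital variety of $\cO_x$. There is a nonzero linear form $P$ on $E_x$ such that, for all $w\in W$,
\[P(wv)=\pm1\ \mbox{ if }e_{w\Sigma}\in X,\qquad P(wv)=0\ \mbox{ otherwise.}\]
In particular $e_{w\Sigma}\in X$ for some $w$.
\end{proposition}

\begin{proof}
Take $S=Z(L)^0$. Since $x$ is regular in the Lie algebra of $L$, the $S$-fixed points of $\cB_x$ are the points $wB$ with $w^{-1}(\Sigma\cap\Phi^+)\subset\Phi^+$. The corresponding elements $w^{-1}\nu$ run once through the orbit $W\nu$. Such a point lies in $K=K_X$ if and only if $e_{w^{-1}\Sigma}\in X$, and $K$ contains at least one of them.

By \eqref{K}, the product of the tangent weights of $K$ at a fixed point is $\pm\delta$, with $\delta$ independent of the point. Hence
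\[I_K=\sum_{wB\in K^S}\pm\,\delta(\nu)^{-1}\,\mathrm{ev}_{w^{-1}\nu}.\]
The class $[K]$ generates $E_x$, so $I$ maps $E_x$ into the span of the evaluations at the points of $W\nu$. The coefficient of $\mathrm{ev}_\nu$ is a nonzero $W_L$-invariant linear form on $E_x$. It can therefore be written $\langle v,\cdot\rangle$, for a suitable invariant bilinear form. By equivariance, the coefficient of $\mathrm{ev}_{w\nu}$ is $\langle wv,\cdot\rangle$. Take $P=\delta(\nu)\langle\cdot,[K]\rangle$.
\end{proof}

\section{Springer fibers with no smooth component}\label{S5}

We prove that (P1) fails for the orbits of Theorem \ref{T1}\,(a). The case of $\mathrm{G}_2$ is in \cite[Proposition 2]{FM}.

\subsection{Six orbits detected by an element of odd order}\label{S5.1}

In each row of the table below, $H$ is obtained by deleting a node of mark $p$ from the extended Dynkin diagram. It has type $A_{p-1}+\Psi'$, and the affine node is an end of $A_{p-1}$. Deleting the affine node as well gives a Levi subgroup $L$ of type $A_{p-2}+\Psi'$.

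We take $x=x''+x'$, where $x''$ is regular in $A_{p-2}$, hence subregular in $A_{p-1}$. The element $x'$ lies in the factor $\Psi'$. It is regular there, except in the fifth row, where it has type $E_6(a_3)$.
\[
\begin{array}{c|c|c|c|c|c}
G & \cO_x & p & \Psi' & E_x & j_{W_H}^W\big(\sgn\boxtimes(E_{x'}\otimes\sgn)\big)\\ \hline
\mathrm{F}_4 & \widetilde A_2+A_1 & 3 & \widetilde A_2 & \phi'_{6,6} & \phi'_{6,6}\\
\mathrm{E}_6 & 2A_2+A_1 & 3 & 2A_2 & \phi_{10,9} & \phi_{10,9}\\
\mathrm{E}_7 & A_5+A_1 & 3 & A_5 & \phi_{70,9} & \phi_{70,18}\\
\mathrm{E}_8 & E_6+A_1 & 3 & E_6 & \phi_{448,9} & \phi_{448,39}\\
\mathrm{E}_8 & E_6(a_3)+A_1 & 3 & E_6 & \phi_{3150,18} & \phi_{3150,18}\\
\mathrm{E}_8 & A_4+A_3 & 5 & A_4 & \phi_{420,20} & \phi_{420,20}
\end{array}
\]
Here $j$ is truncated induction. The last column consists of the Springer representations of the orbits assigned by Sommers' duality to the pairs $A_2+\widetilde A_2$, $3A_2$, $A_5+A_2$, $E_6+A_2$, $E_6(a_3)+A_2$, $2A_4$; see the tables in \cite{So}. These dual orbits are $\widetilde A_2+A_1$ in the first row, $2A_2+A_1$ in the next three, then $E_6(a_3)+A_1$ and $A_4+A_3$.

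In every row the last entry equals $E_x\otimes\sgn$. Hence $E_x|_{W_H}$ contains $1\boxtimes E_{x'}$.

Let $\rho$ be the reflection representation of the symmetric group $\mathfrak S_p$, and let $V'$ be the total cohomology of the Springer fiber of $x'$ in the factor $\Psi'$. Inducing the trivial representation from $\mathfrak S_{p-1}$ to $\mathfrak S_p$ gives $1\oplus\rho$. So \eqref{mult} reads
\[\dim\Hom_{W_H}(E_x,1\boxtimes V')+\dim\Hom_{W_H}(E_x,\rho\boxtimes V')=1.\]
The first term is nonzero, so the second vanishes. Since $x''$ is subregular in $\fsl_p$, the module $H_{\mathrm{top}}(\cB_x^H)$ is contained in $\rho\boxtimes V'$. It therefore has no constituent in common with $E_x$.

Finally, $H=Z_G(s)^0$ for an element $s$ of order $p$ in the center of $H$. This element lies in $S=Z(L)$, which is a torus because $G$ is adjoint. By Proposition \ref{P-odd}, $\cB_x$ has no smooth component.

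\subsection{Four orbits detected by minuscule coweights}\label{S5.2}

For the orbits of this subsection $A_x=1$, so it suffices to disprove (P2). Suppose that $X$ is a smooth orbital variety.

For $A_1$ in $\mathrm{E}_8$, apply Lemma \ref{L-min} with $\Psi'=\emptyset$ and $\Psi=\Phi$. The function $\chi$ is nonzero by Proposition \ref{P-coef}. But $\mathrm{E}_8$ has no minuscule coweight, a contradiction.

Next consider $A_1$ in $\mathrm{F}_4$, $4A_1$ in $\mathrm{E}_7$, and $D_4+A_1$ in $\mathrm{E}_8$. Let $\Psi$ be a subsystem $D_4$ of long roots, and let $\Psi'$ be the set of roots orthogonal to it. We can view them in the following subsystems:
\[
\begin{array}{c|c|c}
G & \mbox{subsystem containing }\Psi+\Psi' & \Psi'\\ \hline
\mathrm{F}_4 & B_4 & \emptyset\\
\mathrm{E}_7 & D_6+A_1 & D_2+A_1\\
\mathrm{E}_8 & D_8 & D_4
\end{array}
\]
For $\beta\in\Psi$, the subsystem $\Psi'\cup\{\pm\beta\}$ is that of a Levi subgroup, and $e_{\Psi'}+e_\beta$ belongs to the orbit under consideration. By Proposition \ref{P-coef}, we may choose $\Psi$ so that the function $\chi$ of Lemma \ref{L-min} is nonzero. It is then a minuscule coweight of $D_4$, and takes the value $1$ on exactly six positive roots.

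The twelve positive roots of $\Psi$ split into three sets of four mutually orthogonal roots. As $6$ is not a multiple of $4$, the following claim gives a contradiction:
\[\chi(\beta)=\chi(\beta')\quad\mbox{whenever }\beta\perp\beta'.\]
The normalizer of $\Psi$ in $W$ induces triality. So we may choose the coordinates such that $\beta,\beta'$ are, up to signs, $\epsilon_i-\epsilon_j$ and $\epsilon_i+\epsilon_j$.

In $\mathrm{F}_4$ these two roots lie in a subsystem $B_2$. Its minimal orbit has a single orbital variety, so the claim follows from Lemma \ref{L-fix}\,(b).

In $\mathrm{E}_7$ and $\mathrm{E}_8$, let $D_m$ be the factor $D_2$, resp.\ $D_4$, of $\Psi'$. Together with $\beta,\beta'$ it spans a subsystem $D_{m+2}$. Let $H$ have this root system, with the remaining factor $A_1$ added in the case of $\mathrm{E}_7$. In $\mathfrak{so}_{2m+4}$ our element has Jordan type $(2m-1,2,2,1)$. Its Springer representation has bipartition $\{(m,2),\emptyset\}$, so it is trivial on the even sign changes. One such sign change preserves $\Psi'$ and maps $\pm\beta$ to $\pm\beta'$. By Proposition \ref{P-coef} for $H$, a smooth orbital variety for $H$ contains $e_{\Psi'}+e_\beta$ if and only if it contains $e_{\Psi'}+e_{\beta'}$. Lemma \ref{L-fix}\,(b) now proves the claim.

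\subsection{The remaining five orbits}

These follow from \eqref{levi}. For $2A_2+A_1$ in $\mathrm{E}_7$ and $\mathrm{E}_8$, use the Levi subalgebra $\mathrm{E}_6$. For $2A_2+2A_1$ in $\mathrm{E}_8$, use $\mathrm{E}_6+A_1$. For $4A_1$ and $A_5+A_1$ in $\mathrm{E}_8$, use $\mathrm{E}_7$.

\section{The orbit $A_2+A_1$ in $\mathrm{E}_8$}\label{S6}

\begin{proposition}\label{P-A2A1}
Every orbital variety of the orbit $A_2+A_1$ of $\mathrm{E}_8$ is singular.
\end{proposition}

Throughout this section we assume that $X$ is a smooth orbital variety of this orbit. For a subsystem $A$ of type $A_2$ and a positive root $\beta\perp A$, put $\chi(A,\beta)=1$ if $e_A+e_\beta\in X$, and $\chi(A,\beta)=0$ otherwise.

\subsection{Two local rules}

By Lemma \ref{L-min}:
\begin{itemize}
\item[(R1)] $\chi(A,\cdot)$ is zero or is one of the two minuscule fundamental coweights of $A^\perp$, which has type $E_6$.
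\end{itemize}

Next consider a subsystem $A_4$, with positive roots $\alpha_{ij}$, $1\leq i<j\leq5$. Write $\chi_{ij}=\chi(A,\alpha_{ij})$, where $A$ involves the three other indices. The orbit $(3,2)$ of $\fsl_5$ has five orbital varieties. Here are their equations in the strictly upper triangular matrices, and the pairs $ij$ for which they contain $e_A+e_{\alpha_{ij}}$:
\[
\begin{array}{l|l}
x_{12}=x_{34}=0 & 13,\ 14,\ 23,\ 24\\
x_{12}=x_{45}=0 & 14,\ 15,\ 24,\ 25\\
x_{23}=x_{45}=0 & 24,\ 25,\ 34,\ 35\\
x_{23}=x_{12}x_{24}+x_{13}x_{34}=0 & 12,\ 13,\ 24,\ 34\\
x_{34}=x_{23}x_{35}+x_{24}x_{45}=0 & 23,\ 24,\ 35,\ 45.
\end{array}
\]
All five contain the point $24$. By Lemma \ref{L-fix}\,(b), at most one of them occurs in $X$. Therefore:
\begin{itemize}
\item[(R2)] $\chi_{24}=\chi_{23}+\chi_{34}+\chi_{15}$, and if $\chi_{24}=0$ then all $\chi_{ij}$ vanish.
\end{itemize}

\subsection{Vanishing on $\mathrm{E}_7$}

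Let $\Phi_7=\theta^\perp$, of type $E_7$, and let $\theta'$ be its highest root. Put $t=\theta/2$ and $t'=\theta'/2$. The roots orthogonal to $\theta$ and $\theta'$ form a system $D_6$, with positive roots $\epsilon_i\pm\epsilon_j$, $i<j$. The other roots of $\mathrm{E}_8$ are
\[\pm\theta,\quad\pm\theta',\quad\pm t+z,\quad\pm t'+v,\quad\pm t\pm t'+y.\]
Here $y\in\{\pm\epsilon_i\}$, and $z$ and $v$ run over the weights of the two half-spin representations of $D_6$ respectively. Positivity is lexicographic in $t,t',\epsilon_1,\ldots,\epsilon_6$. Define subsystems of type $A_2$ by their simple roots:
\[A(z)=\langle t+z,\ t-z\rangle,\quad A(y)=\langle t+t'+y,\ t-t'-y\rangle,\quad A'(v)=\langle t'+v,\ t'-v\rangle.\]

\begin{lemma}\label{L-E7}
We have $\chi(A,\cdot)=0$ for every $A\subset\Phi_7$.
\end{lemma}

\begin{proof}
Put $a(v)=\chi(A'(v),\theta)$ and $b(z)=\chi(A(z),\theta')$. We first show that $a=0$.

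Given $v$ and $i$, let $y=-2v_i\epsilon_i$. Then $v^i:=v+y$ is obtained from $v$ by changing the $i$-th sign. Apply (R2) to the $A_4$ with simple roots
\begin{equation}\label{A4}
t-t'+y,\quad t'+v,\quad t'-v,\quad t-t'-y.
\end{equation}
We obtain
\begin{equation}\label{g}
b(v^i)-a(v)=g_i(v):=\chi(A(y),t'+v)+\chi(A(-y),t'-v).
\end{equation}
In particular $g_i$ takes values in $\{0,1\}$.

The positive roots of $A(y)^\perp$ are those of the $D_5$ not involving $\epsilon_i$, and the sixteen roots $t'+u$ with $(u,y)=-\frac12$. On $t'+u$, the two minuscule coweights take the values $1$ and $u_j+\frac12$, where $j$ is the least index different from $i$. By (R1), $g_i(v)$ depends only on $v_i$ and $v_j$. Since also $g_i(-v)=g_i(v)$, we can write
\[g_1(v)=c_1+c_1'v_1v_2,\qquad g_i(v)=c_i+c_i'v_iv_1\quad(i\geq2).\]
For $i\neq k$, equation \eqref{g} gives
\[g_i(v)+g_i(v^{ik})=g_k(v)+g_k(v^{ik}),\]
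as both sides equal $b(v^i)+b(v^k)-a(v)-a(v^{ik})$. For $i,k\geq2$ this says $c_i=c_k$. For $(i,k)=(3,1)$ it says $g_3(v)=c_1$. So all the $c_i$ equal one constant $c\in\{0,1\}$. Each $g_i$ has values in $\{0,1\}$ and mean $c$, hence $g_i=c$.

If $c=1$, then $a=0$ by \eqref{g}. Suppose $c=0$. Then $\chi(A(y),\cdot)=0$ for all $y$, by the above description of the two coweights. Assume that $b(z)=1$ for some $z$. The system $A(z)^\perp$ has highest root $\theta'$, and both its minuscule nodes belong to the $A_5$ orthogonal to $\theta'$. By (R1), $\chi(A(z),\gamma)=1$ for some positive root $\gamma$ of $D_6$. Write $\gamma=y-y'$. Replacing $z$ by $-z$ if necessary, we have $(y,z)=(y',z)=\frac12$. In the $A_4$ with simple roots
\[t+z,\quad t'+y'-z,\quad \gamma,\quad t-t'-y,\]
we have $\chi_{34}=\chi(A(z),\gamma)=1$, whereas $\chi_{24}$ is a value of $\chi(A(y'),\cdot)=0$. This contradicts (R2). Thus $b=0$, and again $a=0$.

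Now suppose that $\chi(A,\theta)=1$ for some $A\subset\Phi_7$. Choose such an $A$, with simple roots $\alpha,\alpha'$, so that $\alpha+\alpha'$ has maximal height. Since $a=0$, we have $\alpha+\alpha'\neq\theta'$. Up to exchanging $\alpha$ and $\alpha'$, there is then a simple root $\gamma$ of $\Phi_7$ with $(\alpha,\gamma)=-1$ and $(\alpha',\gamma)=0$. The variety $X$ is $B$-stable and closed in the orbit. Applying $\exp(\mathrm{ad}\,e_\gamma)$ to $e_\alpha+e_{\alpha'}+e_\theta$ and taking a limit under $T$, we get $e_{\alpha+\gamma}+e_{\alpha'}+e_\theta\in X$. This contradicts maximality.

So $\chi(A,\theta)=0$ for all $A\subset\Phi_7$. Since $\theta$ is the highest root of $A^\perp$, the lemma follows from (R1).
\end{proof}

\subsection{Proof of Proposition \ref{P-A2A1}}

Let $\Delta_A$ be the product of the three positive roots of $A$, and let $\mathcal M\subset S^4(\ft^*)$ be the span of all the products $\Delta_A\beta$ with $\beta\perp A$. This is the Macdonald representation $\phi_{210,4}$, and $E_x=\phi_{210,52}=\mathcal M\otimes\sgn$. By Proposition \ref{P-coef}, there is a nonzero linear form $P$ on $\mathcal M$ such that
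\begin{equation}\label{P}
P(\Delta_A\beta)=\pm\chi(A,\beta)\in\{0,\pm1\}.
\end{equation}

Write $f\in\mathcal M$ as $\sum_kt^kf_k$, where the $f_k$ are polynomials in the roots of $\Phi_7$. We use two cases:
\begin{align}
f&=2t(t^2-z^2)\,\theta', & (f_2,f_3)&=(0,\,2\theta');\label{f1}\\
f&=\theta'\big((t+y)^2-t'^2\big)(t+z), & (f_2,f_3)&=(\theta'\mu,\,\theta').\label{f2}
\end{align}
The first corresponds to $A=A(z)$ and $\beta=\theta'$. In the second, $(y,z)=-\frac12$ and $\mu=2y+z$; it corresponds to $A=\langle t-t'+y,\theta'\rangle$ and $\beta=t+z$.

The $W(\mathrm{E}_7)$-conjugates of \eqref{f1} and \eqref{f2} show that the image of $f\mapsto(f_2,f_3)$ contains the $7$-dimensional space of linear forms and the $27$-dimensional space of harmonic quadrics. The kernel contains the span $\mathcal M_0$ of the $\Delta_A\beta$ with $A\subset\Phi_7$. We have $\dim\mathcal M_0\geq120+56$, since the Macdonald representations of $A_2+A_1$ and $A_2$ in $\mathrm{E}_7$ are $\phi_{120,4}$ and $\phi_{56,3}$. As $210=7+27+120+56$, the kernel equals $\mathcal M_0$ and the image is the sum of these two spaces. By Lemma \ref{L-E7}, $P$ vanishes on $\mathcal M_0$. Thus
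\[P(f)=q(f_2)+\xi(f_3)\]
for linear forms $q$ and $\xi$ on these two spaces.

We claim that $\xi(\theta')=0$. Otherwise $\xi(\theta')=\pm\frac12$, by \eqref{P} and \eqref{f1}. The vectors $\mu$ form one $W(D_6)$-orbit, which is stable under $-1$ and contains a vector $(\frac32,\pm\frac12,\ldots,\pm\frac12)$. Put $\ell(\mu)=q(\theta'\mu)$. Applying \eqref{P} and \eqref{f2} to $\mu$ and $-\mu$ gives $\ell(\mu)=\pm\frac12$ for every $\mu$ in this orbit. Hence, for each root $\gamma$ of $D_6$,
\[(\mu,\gamma)\,\ell(\gamma)=\ell(\mu)-\ell(s_\gamma\mu)\in\{0,\pm1\}.\]
As $\mu$ varies, $(\mu,\gamma)$ takes both values $1$ and $2$. This forces $\ell(\gamma)=0$. So $\ell=0$, a contradiction which proves the claim.

This argument only used that $P$ takes the values $0,\pm1$ on all products $\Delta_A\beta$. It therefore applies to every root of $\Phi_7$ in place of $\theta'$, and $\xi=0$.

The pairs $(A,\beta)$ with $\theta\in A$ are conjugate under $W(\mathrm{E}_7)$ to the one in \eqref{f1}. So $\chi(A,\beta)=0$ whenever $\theta\in A$. In a subsystem $A_4$ containing $\theta$ we have $\theta=\alpha_{15}$, hence $\chi_{24}=0$. By (R2), $\chi$ vanishes on all pairs contained in such a subsystem. The pair in \eqref{f2} is of this kind: use \eqref{A4} with $v=-z-y$. So are its $W(\mathrm{E}_7)$-conjugates. Thus $q=0$, and $P=0$. This contradiction completes the proof. \qed

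\section{Proof of Theorem \ref{T1}}\label{S7}

\subsection{Four orbits with no smooth stable component}\label{S7.1}

For $A_4+A_1$ in $\mathrm{E}_7$, and for $A_4+A_1$ and $E_6(a_1)+A_1$ in $\mathrm{E}_8$, the group $A_x$ has order two. Its two isotypic parts in $H_{2d}(\cB_x)$ have the same dimension, namely $512$, $4096$, and $4096$ respectively. So the nontrivial element of $A_x$ has trace zero, and it stabilizes no component at all.

Now consider $D_4(a_1)+A_1$ in $\mathrm{E}_8$. A regular nilpotent element of $3A_2\subset\mathrm{E}_6$ has type $D_4(a_1)$. We may therefore take $x$ regular in $3A_2+A_1\subset4A_2$. Let $H$ have type $A_2+\mathrm{E}_6$, where $A_2$ is one of the three factors in which $x$ is regular. The component of $x$ in $\mathrm{E}_6$ has type $2A_2+A_1$. Write $H=Z_G(s)^0$, with $s$ of order three.

Suppose that $C$ is a smooth, $Z_G(x)$-stable component. By \cite[\S3]{DLP}, $\cB_x$ is a finite union of vector bundles over smooth projective varieties whose homology is spanned by algebraic cycles. So $C$ is birational to a product of such a variety with an affine space, and $H^i(C,\mathcal O_C)=0$ for $i>0$. The holomorphic Lefschetz formula gives $C^s\neq\emptyset$. By Lemma \ref{L-fix}\,(a), $\cB_x^H$ has a smooth component. This contradicts Section \ref{S5.1} for $2A_2+A_1$ in $\mathrm{E}_6$.

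These four orbits do satisfy (P2). For $D_4(a_1)+A_1$ this was shown in Section \ref{S3.3}. The orbits $A_4+A_1$ of $\mathrm{E}_7$ and $E_6(a_1)+A_1$ of $\mathrm{E}_8$ are Richardson. The orbit $A_4+A_1$ of $\mathrm{E}_8$ is induced from the orbit $(A_1,0)$ of $\mathrm{E}_6+A_1$ \cite{dGE}, which satisfies (P2) by Section \ref{S3}.

\subsection{Conclusion}

Sections \ref{S3.4}, \ref{S5}, \ref{S6}, and \ref{S7.1} prove all the assertions about the $21$ orbits named in the theorem. It remains to prove (P3) for every other orbit $\cO$. By \cite[Theorem 1]{FM}, we may assume that $\g$ is exceptional.

Suppose first that $\cO$ is birationally rigid. Then it is zero, or it is $\widetilde A_1$ in $\mathrm{G}_2$, or it is one of the orbits for which (P3) was proved in Section \ref{S3}, as comparison with \eqref{rigid} shows. The orbit $\widetilde A_1$ of $\mathrm{G}_2$ has $A_x=1$ and satisfies (P2) by \cite[Proposition 2]{FM}.

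Otherwise $\cO$ is birationally induced from a birationally rigid orbit $\cO_M$ of a proper Levi subgroup. If $\cO_M$ satisfies (P3), we conclude by Lemma \ref{L-bir}. If it does not, then by the cases already treated it is one of the following. The induced orbits are taken from \cite{dGE,Fu}.
\[
\begin{array}{c|c|c|c}
G & M & \cO_M & \mbox{induced orbit}\\ \hline
\mathrm{E}_7 & \mathrm{E}_6 & 2A_2+A_1 & A_5+A_1\\
\mathrm{E}_8 & \mathrm{E}_6 & 2A_2+A_1 & E_6+A_1\\
\mathrm{E}_8 & \mathrm{E}_6+A_1 & (2A_2+A_1,\,0) & E_8(b_6)\\
\mathrm{E}_8 & \mathrm{E}_7 & 4A_1 & D_4+A_1\\
\mathrm{E}_8 & \mathrm{E}_7 & 2A_2+A_1 & E_6(a_3)+A_1\\
\mathrm{E}_8 & \mathrm{E}_7 & A_4+A_1 & E_6(a_1)+A_1
\end{array}
\]
All the induced orbits in this table are among the $21$, except $E_8(b_6)$. That orbit is even, so it satisfies (P3) by Proposition \ref{P-grad}. \qed

\end{document}
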